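\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}

\begin{document}

\title[The inhomogeneous multiplicative Lagrange spectrum]{Renormalization, continuity and the discrete part of the inhomogeneous multiplicative Lagrange spectrum}
\author{Claude}
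\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an integer $b\ge2$ and a real number $\eta$, let $\cL_b(\eta)$ be the set of values of $\limsup_n\|\xi b^n-\eta\|$ as $\xi$ runs through $\R$, and let $g_b(\eta)$ be its smallest limit point. Kaneko [arXiv:2612.48772] asked whether $g_b$ is continuous, and whether the set $\BB_b$ of those $\eta$ for which $\cL_b(\eta)$ has infinitely many points below $g_b(\eta)$ is Lebesgue null. We answer both questions affirmatively. We show that $g_b$ is $1$-Lipschitz, and that this remains true when $b$ is replaced by any Pisot number. For every $b$ and every $\eta$ we determine $g_b(\eta)$ and all points of the spectrum below it. We deduce that the number of intervals of length $\ep$ needed to cover $\BB_b\cap[0,1]$ has exact order $(\log(1/\ep))^s$, where $s=2.478\dots$ solves $\zeta(s-1)=2\zeta(s)$. Finally, we identify the algebraic points of $\BB_b$, and prove that for algebraic $\eta$ the number $g_b(\eta)$ is transcendental if and only if $\eta\in\BB_b$.
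\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\|x\|$ denote the distance from $x$ to the nearest integer. For $\beta>1$ and $\eta\in\R$, put
\[
H_{\beta,\eta}(\xi):=\limsup_{n\to\infty}\|\xi\beta^n-\eta\|,\qquad
\cL_\beta(\eta):=\{H_{\beta,\eta}(\xi):\xi\in\R\}.
\]
The set $\cL_\beta(\eta)$ is the \emph{inhomogeneous multiplicative Lagrange spectrum}. We define
\[
g_\beta(\eta):=\sup\{t\in[0,1/2]:\cL_\beta(\eta)\cap[0,t]\ \text{is finite}\},\qquad
\DD_\beta(\eta):=\cL_\beta(\eta)\cap[0,g_\beta(\eta)).
\]
Thus $g_\beta(\eta)$ is the smallest limit point of the spectrum whenever there is one, as is always the case for integer $\beta$. We call $\DD_\beta(\eta)$ the \emph{discrete part}. For the classical Lagrange spectrum, the corresponding objects are the number $3$ and the sequence found by Markov. Throughout, $b$ denotes an integer with $b\ge2$.

The homogeneous case is well understood. By work of Dubickas \cite{Dubickas} and of Akiyama and Kaneko \cite{AK}, the set $\DD_b(0)$ is infinite and $g_b(0)$ is a transcendental number built from the Thue--Morse sequence. Kaneko \cite{Kaneko} recently showed that the picture changes when $\eta$ moves. For $b\ge10$ he found parameters near $1/(2b^2)$ whose discrete part has one or two elements, and intervals accumulating at $0$ on which it has exactly $3,4,5,\dots$ elements. He then asked \cite[Section 6, Problems (1) and (2)]{Kaneko} whether $g_b$ is continuous, and whether
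\[
\BB_b:=\{\eta\in\R:\DD_b(\eta)\ \text{is infinite}\}
\]
has Lebesgue measure zero. In his Problem (4) he proposed to consider other bases, such as quadratic units.

Our first result settles the continuity question for all Pisot numbers. These include the integers $b\ge 2$ and the quadratic units greater than $1$.

\begin{theorem}\label{thm:continuity}
Let $\beta$ be a Pisot number. Then for all $\eta\in\R$,
\begin{equation}\label{eq:threshold}
g_\beta(\eta)=\inf\big\{t\ge0:\{\xi\in\R:H_{\beta,\eta}(\xi)\le t\}\ \text{is uncountable}\big\}.
\end{equation}
Consequently, $|g_\beta(\eta)-g_\beta(\eta')|\le\|\eta-\eta'\|$ for all $\eta,\eta'\in\R$.
\end{theorem}

For integer bases we prove a complete analogue of Markov's theorem. Put $\kappa_b:=1-1/b$, and for $r\in\R$ define
\begin{equation}\label{eq:uv}
u_b(r):=\frac1{2b}+\kappa_b\sum_{j=1}^\infty\frac{\lceil jr\rceil-1}{b^j},\qquad
v_b(r):=\frac1{2b}+\kappa_b\sum_{j=1}^\infty\frac{\lfloor jr\rfloor}{b^j}.
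\end{equation}
For $r=p/q$ in lowest terms, the open interval $I_b(r):=(u_b(r),v_b(r))$ has length $\kappa_b/(b^q-1)$, and these intervals are pairwise disjoint. If $\eta\in I_b(p/q)$, we call
\[
(B,\eta'):=\Big(b^q,\ \frac{\eta-u_b(p/q)}{\kappa_b}\Big)
\]
the \emph{renormalization} of $(b,\eta)$. Note that $0<\eta'<1/(B-1)$.

Set $(b_0,\eta_0):=(b,\eta)$. Suppose that $\eta_k\in I_{b_k}(r)$ for a rational $r$, which for $k\ge1$ is required to lie in $(0,1)$. Then we put $r_{k+1}:=r$ and let $(b_{k+1},\eta_{k+1})$ be the renormalization of $(b_k,\eta_k)$. If there is no such $r$, we stop and say that $\eta$ has \emph{depth} $N=k$. If the process never stops, the depth is $N=\infty$. For $1\le k\le N$ we write
\[
\delta_k:=\min\Big\{\eta_k,\ \frac1{b_k-1}-\eta_k\Big\},\qquad
P_k:=\prod_{i=0}^{k-1}\Big(1-\frac1{b_i}\Big).
\]
We also put $P_0:=1$, and $P_\infty:=\lim_kP_k$ if $N=\infty$.

\begin{theorem}\label{thm:main}
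Let $b\ge2$, and let $\eta\in\R$ have depth $N$. Then $\DD_b(\eta)$ has exactly $N$ elements. In increasing order, they are
\[
\lambda_k:=\frac{1-P_k}{2}-P_k\delta_k\qquad(k\in\Z,\ 1\le k\le N).
\]
Furthermore,
\[
g_b(\eta)=\begin{cases}
1/(2b)&\text{if }N=0,\\
(1-P_N)/2+P_N\min\{\delta_N,1/(2b_N)\}&\text{if }1\le N<\infty,\\
(1-P_\infty)/2&\text{if }N=\infty.
\end{cases}
\]
\end{theorem}

Thus $\BB_b$ is the set of parameters of infinite depth. This leads to a sharp answer to Kaneko's second question. Let $s=2.478\dots$ be the unique root in $(2,\infty)$ of $\zeta(s-1)=2\zeta(s)$, where $\zeta$ is the Riemann zeta function.

\begin{theorem}\label{thm:size}
The set $\BB_b$ has the cardinality of the continuum. The least number $\mathcal N_b(\ep)$ of intervals of length $\ep$ that cover $\BB_b\cap[0,1]$ satisfies
\[
\mathcal N_b(\ep)\asymp\big(\log(1/\ep)\big)^s\qquad(\ep\to0),
\]
with constants depending only on $b$. In particular, the closure $\overline{\BB_b}$ has Hausdorff dimension zero and Lebesgue measure zero. On each component of $\R\setminus\overline{\BB_b}$, the function $g_b$ is affine with slope $1$ or $-1$.
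\end{theorem}

Let $\br=(r_1,\dots,r_k)$, where $k\ge1$, $r_1\in\Q$ and $r_2,\dots,r_k\in\Q\cap(0,1)$. The parameters whose first $k$ renormalizations use these fractions form an open interval $J_\br$ with rational endpoints. We call it a \emph{renormalization interval}. Our last result is arithmetic.

\begin{theorem}\label{thm:algebraic}
Let $b\ge2$.
\begin{enumerate}[{\rm(i)}]
\item An algebraic number lies in $\BB_b$ if and only if it is the midpoint of a renormalization interval. In particular, $\DD_b(\eta)$ is finite for every algebraic irrational $\eta$.
\item If $\eta\in\BB_b$, then $g_b(\eta)$ is transcendental. If $\eta\notin\BB_b$, then $g_b(\eta)\in\Q+\{-\eta,0,\eta\}$.
\end{enumerate}
\end{theorem}

\begin{example}
(a) For $\eta=0$ we have $r_1=0$ and $r_k=1/2$ for $k\ge2$. We recover the known values $\lambda_1=0$, $\lambda_2=1/(b+1)$ and
\[
g_b(0)=\frac12-\frac12\Big(1-\frac1b\Big)\prod_{j=0}^\infty\big(1-b^{-2^j}\big).
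\]

(b) Let $b=2$. Then $I_2(1/3)=(9/28,11/28)$. For $\eta=1/3$ we get $(b_1,\eta_1)=(8,1/42)$ and $N=1$, so $\DD_2(1/3)=\{5/21\}$ and $g_2(1/3)=11/42$. At the midpoint $\eta=5/14$ the discrete part is infinite, and $g_2(5/14)=\frac12-\frac14\prod_{j\ge0}(1-8^{-2^j})$.
\end{example}

We do not treat Kaneko's problems on the Hausdorff dimension of the spectrum and on $\beta$-expansions. For non-integer bases we prove only Theorem \ref{thm:continuity}.

\subsection{Connection with Sturmian words and maps with a hole}

The inequality $\|\xi b^n-\eta\|\le t$ says that an orbit of $x\mapsto bx\bmod1$ avoids a hole centered at $\eta+1/2$. Orbits confined to an arc of length $1/b$ are Sturmian; see Bullett and Sentenac \cite{BS}, where the staircase \eqref{eq:uv} appears for $b=2$, and Bugeaud and Dubickas \cite{BD}. Allouche and Glen \cite{AG} described the minimal intervals containing an orbit of the doubling map.

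Iterated renormalization along rational rotation numbers is a known method for locating the onset of positive entropy in lexicographic subshifts. It was used by Labarca and Moreira \cite{LM}, Glendinning and Sidorov \cite{GS}, Allaart and Kong \cite{AlK}, and Komornik, Steiner and Zou \cite{KSZ}. Our tree of intervals follows this idea. In particular, \cite{GS} determines the critical holes of the doubling map, so for $b=2$ the value of $g_b$ can also be extracted from that paper once \eqref{eq:threshold} is known. What we add is a form of renormalization that acts on the spectrum itself: an initial part of the spectrum in base $b$ consists of one point and an affine copy of an initial part of a spectrum in base $b^q$.

\subsection{Organization of the paper}

Section \ref{sec:prelim} introduces the coding by integer sequences and a family of substitutions. Theorem \ref{thm:continuity} is proved in Section \ref{sec:char}. In Section \ref{sec:key} we state the self-similarity theorem for the spectrum and derive Theorem \ref{thm:main} from it; its proof follows in Section \ref{sec:proof-key}. Section \ref{sec:infinite} studies the parameters of infinite depth and proves Theorem \ref{thm:size}. Theorem \ref{thm:algebraic} is proved in Section \ref{sec:algebraic}.

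\subsection{List of notation}
\begin{itemize}
\item $\kappa_b:=1-1/b$ and $\Psi_b(t):=1/(2b)+\kappa_bt$,
\item $I_b(r):=(u_b(r),v_b(r))$ and $E_b:=\R\setminus\bigcup_{r\in\Q}I_b(r)$,
\item $x_n(\ba)$ is the real sequence coded by $\ba$, see \eqref{eq:coding},
\item $V_{\beta,\eta}(\ba):=\limsup_n|x_n(\ba)-\eta|$, and $\La_\beta(\eta)$ is the set of its values,
\item $\Phi_r$ is the substitution of Definition \ref{def:Phi}, and $\bc_r:=\Phi_r(0^\infty)$,
\item $Q(\br)$ is the product of the denominators of the entries of $\br$,
\item $z_\br$ is the midpoint of $J_\br$,
\item $\varphi$ is Euler's function.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Coding by integer sequences}

We use a coding of the kind employed in \cite{AK}. Let $\beta$ be a Pisot number with monic minimal polynomial $f(X)=\sum_{i=0}^df_iX^i$. Since $f$ has no zero on the unit circle, there is a Laurent expansion $-1/f(z)=\sum_{k\in\Z}c_kz^k$ on that circle, with real, exponentially decaying coefficients. As $\beta$ is the only zero outside the circle, partial fractions give
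\begin{equation}\label{eq:ck}
c_k=\frac{\beta^{-k-1}}{f'(\beta)}\qquad\forall\,k\ge0.
\end{equation}
For a bounded sequence $\ba=(a_n)_{n\in\Z}$, put
\begin{equation}\label{eq:coding}
x_n(\ba):=\sum_{k\in\Z}c_ka_{n+k}.
\end{equation}
This is the unique bounded solution of
\begin{equation}\label{eq:recurrence}
\sum_{i=0}^df_ix_{n+i}=-a_n\qquad\forall\,n\in\Z.
\end{equation}
One-sided sequences $(a_n)_{n\ge0}$ are extended by zeros. We set
\[
V_{\beta,\eta}(\ba):=\limsup_{n\to\infty}|x_n(\ba)-\eta|,\qquad
\La_\beta(\eta):=\{V_{\beta,\eta}(\ba):\ba\ \text{a bounded integer sequence}\}.
\]
The value $V_{\beta,\eta}(\ba)$ is shift invariant and depends only on the terms $a_n$ with $n$ large.

\begin{lemma}\label{lem:coding}
We have $\cL_\beta(\eta)=\La_\beta(\eta)\cap[0,1/2]$. For $t<1/2$, the set $\{\xi:H_{\beta,\eta}(\xi)\le t\}$ is countable if and only if there are only countably many bounded one-sided integer sequences $\ba$ with $V_{\beta,\eta}(\ba)\le t$.
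\end{lemma}

\begin{proof}
Given $\xi$, write $\xi\beta^n=m_n+\tilde x_n$ for $n\ge0$, with $m_n\in\Z$ and $\tilde x_n\in[\eta-\frac12,\eta+\frac12)$. Put $\tilde x_n:=0$ for $n<0$. For $n\ge0$ let
\[
a_n:=\sum_if_im_{n+i}=-\sum_if_i\tilde x_{n+i},
\]
which defines a bounded integer sequence. The sequence $(\tilde x_n)$ satisfies \eqref{eq:recurrence} for all but finitely many $n$, so $x_n(\ba)-\tilde x_n\to0$. Hence $V_{\beta,\eta}(\ba)=H_{\beta,\eta}(\xi)$. Since $\xi=\lim m_n\beta^{-n}$ is determined by $\ba$ and $m_0,\dots,m_{d-1}$, each $\ba$ arises from only countably many $\xi$.

Conversely, given $\ba$, put $m_0=\dots=m_{d-1}=0$ and define integers $m_n$ recursively by $\sum_if_im_{n+i}=a_n$. Then $x_n(\ba)+m_n$ solves the homogeneous recurrence for $n\ge 0$, so it equals $\xi\beta^n+o(1)$ for some $\xi\in\R$. If $V_{\beta,\eta}(\ba)\le1/2$, it follows that $H_{\beta,\eta}(\xi)=V_{\beta,\eta}(\ba)$. If $\ba$ and $\ba'$ have values below $1/2$ and give the same $\xi$, then $x_n(\ba)-x_n(\ba')\to0$. By \eqref{eq:recurrence}, $a_n=a_n'$ for all large $n$. So each $\xi$ arises from only countably many such sequences.
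\end{proof}

\subsection{Sequences of bounded discrepancy}

In the rest of this section $\beta=b$ is an integer, all sequences are one-sided, and we drop the subscript from $\kappa_b,u_b,v_b$. Writing $S_n:=a_0+\dots+a_{n-1}$, we have
\begin{equation}\label{eq:parts}
x_n(\ba)=\sum_{j=0}^\infty\frac{a_{n+j}}{b^{j+1}}=\kappa\sum_{j=1}^\infty\frac{S_{n+j}-S_n}{b^j}.
\end{equation}
We will often use that $\kappa\sum_{j\ge1}b^{-j}=1/b$.

The function $v$ is strictly increasing and right-continuous, its left limit at $r$ is $u(r)$, and it tends to $\pm\infty$ as $r\to\pm\infty$. Hence the closed intervals $[u(r),v(r)]$, $r\in\R$, partition $\R$. If $r$ is irrational, then $u(r)=v(r)$ and both functions are continuous at $r$. The set
\[
E_b:=\R\setminus\bigcup_{r\in\Q}I_b(r)
\]
consists of all the numbers $u(r)$ and $v(r)$. From \eqref{eq:uv} we read off that
\begin{equation}\label{eq:symmetries}
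v(0)=\frac1{2b},\qquad u(-r)=-v(r),\qquad v(r+1)=v(r)+\frac1{b-1}.
\end{equation}
In particular, the intervals $I_b(r)$ with $0<r<1$ are precisely those contained in
\begin{equation}\label{eq:middle}
(v(0),u(1))=\Big(\frac1{2b},\ \frac1{b-1}-\frac1{2b}\Big),
\end{equation}
and $I_b(1/2)$ is centered at $1/(2(b-1))$.

\begin{definition}
An integer sequence $\ba$ is \emph{$r$-bounded} if $|S_{n+j}-S_n-jr|\le1$ for all $n,j\ge0$.
\end{definition}

\begin{lemma}\label{lem:bounded}
Let $r\in\R$, and let $\ba$ be a bounded integer sequence such that
\[
u(r)-\frac1{2b}\le x_n(\ba)\le v(r)+\frac1{2b}\qquad\forall\,n\ge0.
\]
Then $\ba$ is $r$-bounded.
\end{lemma}

\begin{proof}
Let $\bd$ be the sequence with $d_0+\dots+d_{j-1}=\lfloor jr\rfloor+1$ for all $j\ge1$. By \eqref{eq:parts} and the inequality $\lfloor(j+i)r\rfloor-\lfloor jr\rfloor\le\lceil ir\rceil$,
\[
x_0(\bd)=v(r)+\frac1{2b},\qquad x_j(\bd)\le u(r)+\frac1{2b}\quad\forall\,j\ge1.
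\]
Suppose that $a_{n+i}=d_i$ for $0\le i<j$, and $a_{n+j}>d_j$. Then
\[
b^{j+1}\big(x_n(\ba)-x_0(\bd)\big)=a_{n+j}-d_j+x_{n+j+1}(\ba)-x_{j+1}(\bd)\ge1-\frac1b>0,
\]
contrary to the hypothesis. So every shift of $\ba$ is lexicographically at most $\bd$.

We now show by induction on $j$ that $S_{n+j}-S_n\le jr+1$ for all $n$. This is clear if $j=0$ or if $a_n\dots a_{n+j-1}=d_0\dots d_{j-1}$. Otherwise, let the first difference occur at the $m$th letter, where $1\le m\le j$. Then $S_{n+m}-S_n\le\lfloor mr\rfloor$, while $S_{n+j}-S_{n+m}\le(j-m)r+1$ by the induction hypothesis. Adding these gives the claim. By \eqref{eq:symmetries} the same argument applies to $-\ba$ and $-r$, which gives the lower bound.
\end{proof}

\subsection{The substitution $\Phi_r$}

\begin{definition}\label{def:Phi}
Let $r=p/q$ be in lowest terms, and let $\be=(e_k)_{k\ge0}$ be a sequence of zeros and ones. Put
\[
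T_n:=\begin{cases}kp-1+e_k&\text{if }n=kq,\\ \lfloor nr\rfloor&\text{if }q\nmid n,\end{cases}
\qquad\text{and}\qquad\Phi_r(\be):=(T_{n+1}-T_n)_{n\ge0}.
\]
We write $\bc_r:=\Phi_r(0^\infty)$.
\end{definition}

If $\be$ has period $m$, then $\Phi_r(\be)$ has period $qm$. If $0<r<1$, then $\Phi_r(\be)$ is again a sequence of zeros and ones, and it is not eventually constant since its mean is $r$.

\begin{lemma}\label{lem:desubstitution}
If $r\in\Q$ and $\ba$ is $r$-bounded, then some shift of $\ba$ has the form $\Phi_r(\be)$.
\end{lemma}

\begin{proof}
The numbers $S_n-nr$ form a bounded subset of $q^{-1}\Z$, so they attain their maximum at some $n_0$. The integers $T_n:=S_{n_0+n}-S_{n_0}$ satisfy $nr-1\le T_n\le nr$. Hence they have the form required in Definition \ref{def:Phi}.
\end{proof}

\begin{lemma}\label{lem:hull}
Let $r=p/q$, $B:=b^q$ and $x_n:=x_n(\Phi_r(\be))$. Let $y_k:=\sum_{j\ge0}e_{k+j}B^{-j-1}$.
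\begin{enumerate}[{\rm(i)}]
\item If $\be$ is eventually constant, then
\[
\limsup_nx_n=u(r)+\frac1{2b},\qquad\liminf_nx_n=v(r)-\frac1{2b}.
\]
\item If $\be$ is not eventually constant, then
\[
\limsup_nx_n=u(r)+\frac1{2b}+\kappa\limsup_ky_k,\qquad
\liminf_nx_n=u(r)-\frac1{2b}+\kappa\liminf_ky_k.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=u(r)$ and $v=v(r)$. The interval $W:=[v-\frac1{2b},u+\frac1{2b}]$ is nonempty, since $v-u=\kappa/(B-1)\le1/b$. We have $\lceil nr\rceil-1\le T_n\le\lfloor nr\rfloor$ for all $n$, with equality on both sides when $q\nmid n$. For such $n$ it follows that $\lfloor jr\rfloor\le T_{n+j}-T_n\le\lceil jr\rceil$, so $x_n\in W$ by \eqref{eq:parts}. For the remaining indices, \eqref{eq:parts} gives
\begin{equation}\label{eq:xkq}
x_{kq}=u+\kappa y_{k+1}+\frac{1-2e_k}{2b}.
\end{equation}
Since $0\le y_{k+1}\le1/(B-1)$, we have $x_{kq}\ge\max W$ if $e_k=0$, and $x_{kq}\le\min W$ if $e_k=1$.

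(i) By \eqref{eq:xkq}, $x_{kq}=\max W$ for $\be=0^\infty$, and $x_{kq}=\min W$ for $\be=1^\infty$. The periodic sequences $\Phi_r(0^\infty)$ and $\Phi_r(1^\infty)$ are shifts of each other, because $\lceil nr\rceil-1=\lfloor nr-1/q\rfloor$ and $mp\equiv-1\pmod q$ for some $m$. Thus their common orbit lies in $W$ and contains both endpoints of $W$.

(ii) Both digits occur infinitely often in $\be$, so $\limsup_nx_n$ is the upper limit of \eqref{eq:xkq} along those $k$ with $e_k=0$. If $e_k=1$, then $y_k=(1+y_{k+1})/B\ge y_{k+1}$. Hence $y_{k+1}\le y_{k'+1}$, where $k'$ is the largest index with $k'\le k$ and $e_{k'}=0$. As $k'\to\infty$ with $k$, the restriction to $e_k=0$ does not change $\limsup_ky_{k+1}$. The lower limit is treated in the same way, using that $y_k\le y_{k+1}$ if $e_k=0$.
\end{proof}

Put $\Psi_b(t):=1/(2b)+\kappa_bt$. For any $\eta\in\R$ and $\eta':=(\eta-u(r))/\kappa$, Lemma \ref{lem:hull} yields
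\begin{equation}\label{eq:value}
V_{b,\eta}(\Phi_r(\be))=\begin{cases}
\dfrac1{2b}+\max\{u(r)-\eta,\ \eta-v(r)\}&\text{if $\be$ is eventually constant},\\[2mm]
\Psi_b\big(V_{B,\eta'}(\be)\big)&\text{otherwise}.
\end{cases}
\end{equation}

\section{Characterization of the first limit point}\label{sec:char}

In this section $\beta$ is an arbitrary Pisot number and $\eta$ is fixed. Let $\bw$ and $\bw'$ be distinct integer words of the same length. Their \emph{height} $h(\bw,\bw')$ is the supremum of $|x_n(\ba)-\eta|$ over all $n\in\Z$ and all bi-infinite concatenations $\ba$ of $\bw$ and $\bw'$. The supremum is attained, by compactness. It belongs to $\La_\beta(\eta)$, since it is the value of any concatenation whose right half contains every finite concatenation infinitely often.

\begin{lemma}\label{lem:height}
If $h(\bw,\bw')<1/2$, then $h(\bw\bw',\bw'\bw)<h(\bw,\bw')$.
\end{lemma}

\begin{proof}
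Let $\bd$ be the coordinatewise difference $\bw'-\bw$, placed at positions $0,1,\dots$ and extended by zeros. By \eqref{eq:ck} there is a constant $C$ such that $x_n(\bd)=C\beta^n$ for all $n\le0$.

We claim that $C\ne0$. Since $\bd$ is a difference of two concatenations, $|x_n(\bd)|\le2h(\bw,\bw')<1$ for all $n$. If $C=0$, then all $x_n(\bd)$ are integers by \eqref{eq:recurrence}, as $f$ is monic. Then they all vanish, so $\bd=0$, a contradiction.

Now choose a concatenation $\ba$ of $\bw\bw'$ and $\bw'\bw$ and an index $n$ at which their height is attained. To the right of $n$, the sequence $\ba$ contains both a block $\bw$ and a block $\bw'$. Replacing the first by $\bw'$ changes $x_n(\ba)$ by a positive multiple of $C$. Replacing the second by $\bw$ changes it by a negative multiple of $C$. One of these two changes strictly increases $|x_n(\ba)-\eta|$, and the result is still a concatenation of $\bw$ and $\bw'$.
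\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:continuity}]
Let $\tau$ be the right side of \eqref{eq:threshold}, so $\tau\le1/2$. Fix $t\ge0$ and $\ep>0$ with $t+2\ep<1/2$. Put $M:=(|\eta|+\frac12)\sum_i|f_i|$, and choose $m$ with $M\sum_{|k|>m}|c_k|<\ep$. Let $G$ be the finite directed graph whose vertices are the integer words $a_{-m}\dots a_m$ such that
\[
|a_k|\le M\ \text{ for all }k,\qquad\Big|\sum_{|k|\le m}c_ka_k-\eta\Big|\le t+\ep.
\]
We draw an edge from one word to another if the last $2m$ letters of the first are the first $2m$ letters of the second.

If $V_{\beta,\eta}(\ba)\le t$, then $|a_n|\le M$ for large $n$ by \eqref{eq:recurrence}, and so $\ba$ eventually follows a path in $G$. Conversely, a sequence read along a bi-infinite path satisfies $|x_n(\ba)-\eta|\le t+2\ep$ for all $n$. There are two cases.

\medskip
\emph{Case 1.} Every strongly connected component of $G$ that contains an edge is a single cycle. Then each infinite path eventually stays on one of finitely many cycles. By Lemma \ref{lem:coding}, the set $\cL_\beta(\eta)\cap[0,t]$ is finite and $\{\xi:H_{\beta,\eta}(\xi)\le t\}$ is countable. Hence $g_\beta(\eta)\ge t$ and $\tau\ge t$.

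\medskip
\emph{Case 2.} Otherwise, two distinct closed paths of the same length start at a common vertex. They give words $\bw\ne\bw'$ with $h(\bw,\bw')\le t+2\ep$. These have uncountably many one-sided concatenations, so $\tau\le t+2\ep$ by Lemma \ref{lem:coding}. Iterating Lemma \ref{lem:height} gives a strictly decreasing sequence in $\cL_\beta(\eta)\cap[0,t+2\ep]$. Hence also $g_\beta(\eta)\le t+2\ep$.

\medskip
In neither case does $[t,t+2\ep]$ lie strictly between $g_\beta(\eta)$ and $\tau$. Since $t$ and $\ep$ were arbitrary, $g_\beta(\eta)=\tau$. The Lipschitz estimate follows from \eqref{eq:threshold}, because $|H_{\beta,\eta}(\xi)-H_{\beta,\eta'}(\xi)|\le\|\eta-\eta'\|$ for all $\xi$.
\end{proof}

\section{The key ideas}\label{sec:key}

From now on the base is an integer. Theorem \ref{thm:main} rests on the following self-similarity property of the spectrum.

\begin{theorem}\label{thm:key}
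Let $b\ge2$ and $\eta\in\R$.
\begin{enumerate}[{\rm(i)}]
\item The number $1/(2b)+\operatorname{dist}(\eta,E_b)$ is a limit point of $\La_b(\eta)$.
\item If $\eta\in E_b$, then $\La_b(\eta)\cap[0,1/(2b))=\emptyset$.
\item Suppose $\eta\notin E_b$. Let $(B,\eta')$ be the renormalization of $(b,\eta)$, and put $\delta:=\min\{\eta',1/(B-1)-\eta'\}$. Then
\begin{equation}\label{eq:self-similar}
\La_b(\eta)\cap[0,\Psi_b(\delta))=\Psi_b\Big(\{-\delta\}\cup\big(\La_B(\eta')\cap[0,\delta)\big)\Big).
\end{equation}
\item If in {\rm(iii)} we have $\delta\le1/(2B)$, then $\La_B(\eta')\cap[0,\delta)=\emptyset$.
\end{enumerate}
\end{theorem}

In (iii) we have $\kappa_b\delta=\operatorname{dist}(\eta,E_b)$, so $\Psi_b(\delta)$ is the limit point given by (i). Thus \eqref{eq:self-similar} accounts for the whole discrete part.

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:key}]
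Let $\Gamma_k$ be the smallest limit point of $\La_{b_k}(\eta_k)$, which exists by (i). Put $\gamma_0:=\Gamma_0$ and $\gamma_k:=\min\{\Gamma_k,\delta_k\}$ for $k\ge1$, and let
\[
A_k:=\La_{b_k}(\eta_k)\cap[0,\gamma_k).
\]
Suppose $1\le k<N$. Then $\eta_k$ lies in the interval \eqref{eq:middle} for the base $b_k$, whose endpoints belong to $E_{b_k}$. Hence $\operatorname{dist}(\eta_k,E_{b_k})\le\delta_k-1/(2b_k)$, and (i) gives $\Gamma_k\le\delta_k$. So $\gamma_k=\Gamma_k$ for all $0\le k<N$. For these $k$, parts (i) and (iii) give
\[
\gamma_k=\Psi_{b_k}(\gamma_{k+1}),\qquad A_k=\Psi_{b_k}\big(\{-\delta_{k+1}\}\cup A_{k+1}\big).
\]
Since $\frac12-\Psi_b(t)=\kappa_b(\frac12-t)$, iteration yields, for every finite $k\le N$,
\begin{equation}\label{eq:iterate}
\gamma_0=\frac{1-P_k}2+P_k\gamma_k,\qquad
A_0=\{\lambda_1,\dots,\lambda_k\}\cup\Big(\frac{1-P_k}2+P_kA_k\Big).
\end{equation}
For $1\le k<N$, the number $\lambda_{k+1}$ belongs to the last set in \eqref{eq:iterate}. Therefore $\lambda_k<(1-P_k)/2\le\lambda_{k+1}$.

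If $N=0$, then $\eta\in E_b$, so $\gamma_0=1/(2b)$ and $A_0=\emptyset$ by (i) and (ii).

Next, let $1\le N<\infty$. If $\delta_N\le1/(2b_N)$, then $\gamma_N=\delta_N$ and $A_N=\emptyset$ by (iv). Otherwise $\eta_N$ lies in the interval \eqref{eq:middle} for the base $b_N$. Since the process has stopped, $\eta_N\in E_{b_N}$. Hence $\gamma_N=1/(2b_N)$ and $A_N=\emptyset$ by (i) and (ii). In both cases we apply \eqref{eq:iterate} with $k=N$.

Finally, let $N=\infty$. Then $b_{k+1}\ge b_k^2$ for $k\ge1$. So $P_\infty>0$, and $0\le\gamma_k\le\delta_k\to0$. By \eqref{eq:iterate}, $\gamma_0=(1-P_\infty)/2$. Each element of $A_0$ is smaller than $(1-P_k)/2$ for some $k$, and is therefore one of $\lambda_1,\dots,\lambda_k$.

In all cases $\gamma_0<1/2$. By Lemma \ref{lem:coding}, $g_b(\eta)=\gamma_0$ and $\DD_b(\eta)=A_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:key}}\label{sec:proof-key}

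Let $r$ be the real number with $u_b(r)\le\eta\le v_b(r)$, and put
\[
\Delta:=\min\{\eta-u_b(r),\,v_b(r)-\eta\}=\operatorname{dist}(\eta,E_b).
\]
If $V_{b,\eta}(\ba)<1/(2b)+\Delta$, then
\begin{equation}\label{eq:strict}
u_b(r)-\frac1{2b}<\liminf_nx_n(\ba)\le\limsup_nx_n(\ba)<v_b(r)+\frac1{2b}.
\end{equation}
By Lemma \ref{lem:bounded}, some shift of $\ba$ is then $r$-bounded. If $r$ is rational, Lemma \ref{lem:desubstitution} shows that $V_{b,\eta}(\ba)$ is given by \eqref{eq:value} for some $\be$. The first line of \eqref{eq:value} equals $1/(2b)-\Delta$.

\medskip
(i) Let $(\rho_n)$ be a sequence of rationals decreasing strictly to $r$. Then $u_b(\rho_n)$ decreases strictly to $v_b(r)$. By \eqref{eq:value}, the numbers
\[
V_{b,\eta}(\bc_{\rho_n})=\frac1{2b}+u_b(\rho_n)-\eta
\]
decrease strictly to $1/(2b)+v_b(r)-\eta$. Taking rationals that increase to $r$ shows likewise that $1/(2b)+\eta-u_b(r)$ is a limit point.

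\medskip
(ii) Here $\Delta=0$. Suppose $V_{b,\eta}(\ba)<1/(2b)$. If $r$ is rational, this is impossible, since both lines of \eqref{eq:value} are at least $1/(2b)$. If $r$ is irrational, then $u_b$ and $v_b$ are continuous at $r$, so \eqref{eq:strict} also holds with some $r'\ne r$ in place of $r$. By Lemma \ref{lem:bounded}, $S_n/n$ then converges to both $r$ and $r'$, a contradiction.

\medskip
(iii) Now $r$ is rational and $\Delta=\kappa_b\delta$. The first line of \eqref{eq:value} equals $\Psi_b(-\delta)$, and this value is attained by $\bc_r$. The inclusion ``$\subseteq$'' in \eqref{eq:self-similar} follows from the opening paragraph.

For the converse, let $\be$ be a bounded integer sequence with $V_{B,\eta'}(\be)<\delta$, and put $y_k:=\sum_{j\ge0}e_{k+j}B^{-j-1}$. After a shift we may assume that $0<y_k<1/(B-1)$ for all $k$. Then
\[
-1\le-\frac1{B-1}<By_k-y_{k+1}<\frac B{B-1}\le2,
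\]
so $e_k=By_k-y_{k+1}\in\{0,1\}$. The sequence $\be$ is not eventually constant, as otherwise some $y_k$ would equal $0$ or $1/(B-1)$. By \eqref{eq:value}, $\Psi_b(V_{B,\eta'}(\be))\in\La_b(\eta)$.

\medskip
(iv) Let $\be$ be as in the previous paragraph. Since both digits occur infinitely often,
\[
\limsup_ky_k\ge\frac1B,\qquad\liminf_ky_k\le\frac1{B-1}-\frac1B.
\]
Hence $\delta>V_{B,\eta'}(\be)\ge1/B-\delta$, which is impossible when $\delta\le1/(2B)$. \qed

\section{The case of infinitely renormalizable $\eta$}\label{sec:infinite}

For $\br=(r_1,\dots,r_k)$, let $Q(\br)$ be the product of the denominators of $r_1,\dots,r_k$. On $J_\br$ we have $b_k=b^{Q(\br)}$. By induction and \eqref{eq:middle}, the map $\eta\mapsto\eta_k$ is an affine bijection from $J_\br$ onto $(0,1/(b_k-1))$ with slope $1/P_k$. Hence
\begin{equation}\label{eq:length}
|J_\br|=\frac{P_k}{b^{Q(\br)}-1},\qquad\text{where}\quad 1\ge P_k\ge c_b:=\kappa_b\prod_{j=0}^\infty\big(1-b^{-2^j}\big)>0.
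\end{equation}

If $\br'$ properly extends $\br$, then $\overline{J_{\br'}}\subset J_\br$. If neither word extends the other, the two intervals are disjoint. So each infinite sequence $(r_1,r_2,\dots)$ with $r_1\in\Q$ and $r_2,r_3,\ldots\in\Q\cap(0,1)$ determines exactly one point of $\BB_b$, and different sequences determine different points. Since $I_B(1/2)$ is centered at $1/(2(B-1))$ for every $B$, the midpoint $z_\br$ of $J_\br$ is the point with sequence $(\br,\frac12,\frac12,\dots)$. In particular,
\begin{equation}\label{eq:midpoint}
z_\br\in\BB_b.
\end{equation}

Let $\mathcal W$ be the set of all finite words over $\Q\cap(0,1)$. It includes the empty word, for which $Q:=1$.

\begin{lemma}\label{lem:count}
For real $n\ge1$ we have
\[
Z(n):=\sum_{\br\in\mathcal W:\ Q(\br)\le n}\Big(\frac n{Q(\br)}\Big)^2\asymp n^s.
\]
\end{lemma}

\begin{proof}
For $\sigma>2$ we have $\sum_{q\ge2}\varphi(q)q^{-\sigma}=\zeta(\sigma-1)/\zeta(\sigma)-1$. This function decreases strictly from $\infty$ to $0$, and it equals $1$ at $\sigma=s$. We may therefore choose fractions $r_1,r_2,\dots$ in $(0,1)$ independently, each reduced fraction $p/q$ having probability $q^{-s}$. The random sequence has a unique longest prefix $\br$ with $Q(\br)\le n$. Summing over the possible prefixes gives
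\[
1=\sum_{Q(\br)\le n}Q(\br)^{-s}\sum_{q>n/Q(\br)}\frac{\varphi(q)}{q^s}.
\]
Since $\sum_{q\le x}\varphi(q)\sim3x^2/\pi^2$, we have $\sum_{q>x}\varphi(q)q^{-s}\asymp x^{2-s}$ for $x\ge1$. Hence $1\asymp n^{-s}Z(n)$.
\end{proof}

\begin{lemma}\label{lem:Farey}
Let $B\ge2$ and $m\ge1$ be integers, and let $\rho<\rho'$ be consecutive Farey fractions of order $m$. Then $u_B(\rho')-v_B(\rho)\le8B^{-m-1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:uv} the difference equals $\kappa_B\sum_{j\ge1}\nu_jB^{-j}$, where $\nu_j$ is the number of integers in the open interval $(j\rho,j\rho')$. We have $\nu_j=0$ for $j\le m$. Since $\rho'-\rho\le1/m$, we also have $\nu_{m+i}\le i+2$ for $i\ge1$. So the difference is at most $B^{-m-1}\sum_{i\ge1}(i+2)2^{1-i}=8B^{-m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
The statement on cardinality was shown above. Let $\BB^\circ$ be the set of points of $\BB_b$ with $r_1\in(0,1)$, so $\BB^\circ\subset[0,1]$. By \eqref{eq:symmetries}, adding $1/(b-1)$ to $\eta$ increases $r_1$ by $1$ and leaves $(b_1,\eta_1)$ unchanged. If $r_1=0$, then $b_1=b$ and $\eta=\kappa_b\eta_1-1/(2b)$. Thus
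\[
\BB_b=\Big(\BB^\circ\cup\big(\kappa_b\BB^\circ-\tfrac1{2b}\big)\Big)+\frac1{b-1}\Z,
\]
and it suffices to estimate the covering numbers of $\BB^\circ$. Fix $n\ge2$.

\medskip
\emph{Step 1. The upper bound.} Let $\eta\in\BB^\circ$, and let $\br=(r_1,\dots,r_k)\in\mathcal W$ be the longest prefix of its sequence with $Q(\br)\le n$. Put $m:=\lfloor n/Q(\br)\rfloor$ and $B:=b^{Q(\br)}$. The denominator of $r_{k+1}$ exceeds $m$. So $\rho<r_{k+1}<\rho'$ for consecutive Farey fractions $\rho,\rho'\in[0,1]$ of order $m$, and there are at most $m^2$ such pairs. We have $\eta_k\in[v_B(\rho),u_B(\rho')]$. Since $P_k\le1$, Lemma \ref{lem:Farey} shows that $\br$ and $\rho$ confine $\eta$ to an interval of length at most $8B^{-m-1}\le8b^{-n}$. Hence $\BB^\circ$ is covered by at most $Z(n)$ intervals of length $8b^{-n}$.

\medskip
\emph{Step 2. The lower bound.} Consider the words $\br'\in\mathcal W$ with $n/2<Q(\br')\le n$. None of them extends another, so the intervals $J_{\br'}$ are disjoint. By \eqref{eq:length} and \eqref{eq:midpoint}, their midpoints lie in $\BB^\circ$ and are at least $c_bb^{-n}$ apart. The number of these words is
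\[
\sum_{Q(\br)\le n/2}\ \ \sum_{n/(2Q(\br))<q\le n/Q(\br)}\varphi(q)\ \gg\ Z(n/2),
\]
because $\sum_{x/2<q\le x}\varphi(q)\gg x^2$ for $x\ge2$.

Steps 1 and 2 and Lemma \ref{lem:count} give $\mathcal N_b(\ep)\asymp(\log(1/\ep))^s$. A finite cover by closed intervals also covers the closure, so $\overline{\BB_b}$ has Hausdorff dimension zero.

\medskip
\emph{Step 3. The slope of $g_b$.} Let $\eta\notin\overline{\BB_b}$, so its depth $N$ is finite. We claim that $N\ge1$ and $\delta_N<1/(2b_N)$. If not, then $\eta_N\in E_{b_N}$, and $\eta_N\in[v_{b_N}(0),u_{b_N}(1)]$ in case $N\ge1$. Thus $\eta_N$ is the limit of a sequence of intervals $I_{b_N}(\rho_j)$, where we can take $\rho_j\in(0,1)$ if $N\ge1$. The midpoints of the corresponding renormalization intervals converge to $\eta$. This contradicts \eqref{eq:midpoint} and proves the claim.

The claim shows that $N$ and $r_1,\dots,r_N$ are constant near $\eta$, and that $\delta_N$ is affine there with slope $\pm1/P_N$. By Theorem \ref{thm:main}, $g_b=(1-P_N)/2+P_N\delta_N$ near $\eta$. So $g_b$ is locally affine with slope $\pm1$ on $\R\setminus\overline{\BB_b}$.
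\end{proof}

\section{Proof of Theorem \ref{thm:algebraic}}\label{sec:algebraic}

We use two classical results. The first is Mahler's theorem \cite{Mahler} that $\prod_{j\ge0}(1-z^{2^j})$ is transcendental for every algebraic $z$ with $0<|z|<1$.

The second is the following case of the $p$-adic Subspace Theorem of Schlickewei \cite{Schlickewei}. Let $L_1,L_2,L_3$ be linearly independent linear forms in three variables with real algebraic coefficients. Let $\mathcal P$ be a finite set of primes, and let $\ep>0$. Then the nonzero $X\in\Z^3$ satisfying
\[
\prod_{i=1}^3\Big(|L_i(X)|\prod_{p\in\mathcal P}|X_i|_p\Big)\le\big(\max_i|X_i|\big)^{-\ep}
\]
lie in finitely many proper subspaces of $\Q^3$.

The next lemma is a form of the criterion of Adamczewski, Bugeaud and Luca \cite{ABL}, and we follow their argument.

\begin{lemma}\label{lem:subspace}
Let $\theta$ be a real algebraic number and $\ep>0$. Suppose that $\|(b^m-b^n)\theta\|\le b^{-\ep m}$ along a sequence of pairs of integers $m>n\ge0$ with $m-n\to\infty$. Then $\theta$ is rational.
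\end{lemma}

\begin{proof}
Let $M$ be an integer nearest to $(b^m-b^n)\theta$, and put $X:=(b^m,b^n,M)$. Take the forms $X_1$, $X_2$, $\theta X_1-\theta X_2-X_3$, and let $\mathcal P$ be the set of primes dividing $b$. The product above is at most $b^{-\ep m}$, while $\max_i|X_i|\ll b^m$. By the Subspace Theorem with exponent $\ep/2$, infinitely many of the pairs satisfy a fixed nontrivial relation $\alpha_1b^m+\alpha_2b^n+\alpha_3M=0$ with rational coefficients. Dividing by $b^m$ and passing to the limit gives $\alpha_1+\alpha_3\theta=0$. If $\alpha_3=0$, then $\alpha_1=0$ and hence $\alpha_2=0$, which is excluded. So $\theta\in\Q$.
\end{proof}

\begin{lemma}\label{lem:denominator}
For every renormalization interval $J_\br$, we have $2(b^{Q(\br)}-1)z_\br\in\Z$.
\end{lemma}

\begin{proof}
Call $\frac12(\limsup_nx_n(\ba)+\liminf_nx_n(\ba))$ the \emph{center} of $\ba$ in the base under consideration. Let $\br=(r_1,\dots,r_k)$. By Lemma \ref{lem:hull}(i), the center of $\bc_{r_k}$ in base $b_{k-1}$ is the midpoint of $I_{b_{k-1}}(r_k)$. By Lemma \ref{lem:hull}(ii), the substitution $\Phi_{r_i}$ transforms the center of a zero-one sequence that is not eventually constant by the affine map $\eta_i\mapsto\eta_{i-1}$. Hence $z_\br$ is the center in base $b$ of
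\[
\ba:=\Phi_{r_1}\circ\dots\circ\Phi_{r_{k-1}}(\bc_{r_k}).
\]
This sequence has period $Q(\br)$, so $(b^{Q(\br)}-1)x_n(\ba)\in\Z$ for all $n\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebraic}]
For $\eta\in\BB_b$, write $Q_0:=1$ and $Q_k:=Q(r_1,\dots,r_k)$, so that $b_k=b^{Q_k}$. For $k\ge1$ the ratio $Q_{k+1}/Q_k$ is an integer at least $2$.

(i) The midpoints lie in $\BB_b$ by \eqref{eq:midpoint}. Conversely, let $\eta\in\BB_b$ be algebraic, and let $z_k$ be the midpoint of $J_{(r_1,\dots,r_k)}$. For $k\ge1$, the point $\eta_k$ lies in the interval \eqref{eq:middle} for the base $b_k$. That interval has center $1/(2(b_k-1))$ and radius $1/(2b_k(b_k-1))$. Since $P_k\le1$, we get
\begin{equation}\label{eq:approx}
\big|2(b_k-1)\eta-2(b_k-1)z_k\big|<\frac1{b_k}.
\end{equation}
By Lemma \ref{lem:denominator}, $\|(b^{Q_k}-1)2\eta\|<b^{-Q_k}$. Lemma \ref{lem:subspace} shows that $\eta$ is rational. The left side of \eqref{eq:approx} is then a rational number with bounded denominator, so it vanishes for large $k$. Thus $\eta=z_k$.

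(ii) The statement for $\eta\notin\BB_b$ follows from Theorem \ref{thm:main}, since $P_N\in\Q$ and $P_N\eta_N\in\eta+\Q$. For $\eta\in\BB_b$ we must show that
\[
P_\infty=\prod_{k=0}^\infty\big(1-b^{-Q_k}\big)
\]
is transcendental. If $Q_{k+1}=2Q_k$ for all large $k$, this follows from Mahler's theorem.

Otherwise $Q_{k+1}\ge3Q_k$ for infinitely many $k\ge1$. Take such a $k$, and put $n:=2Q_k$. Since $Q_0+\dots+Q_k\le2Q_k$, the number $b^nP_{k+1}$ is an integer. Moreover,
\[
0<P_{k+1}-P_\infty\le\sum_{i>k}b^{-Q_i}\le2b^{-3Q_k}.
\]
So $0<\|b^nP_\infty\|\le2b^{-Q_k}$ for arbitrarily large $k$, and $P_\infty$ is irrational. With $m:=n+\lfloor Q_k/2\rfloor$ we also have
\[
\|(b^m-b^n)P_\infty\|\le2b^{-Q_k/2}\le b^{-m/6}
\]
once $k$ is large. By Lemma \ref{lem:subspace}, $P_\infty$ cannot be algebraic.
\end{proof}

\end{document}
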